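\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\bd}{{\mathbf d}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A short proof of the popularity gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Lev and Shkredov proved that if a subset $A$ of a group of prime order has a
moderately small difference set, then some nonzero difference occurs at least
$(2-o(1))|A|^2/|A-A|$ times. We give a short, self-contained proof, with the
same range and the same error term. The rearrangement argument at the core of
the original proof is replaced by a linear recursion. For sets of integers, a
single application of the Cauchy--Schwarz inequality suffices, and it gives a
power saving in the error term.
\end{abstract}

\maketitle

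\section{Background and summary of results}\label{s:intro}

Representation functions of finite sets are seldom flat, and it is a
recurring task in additive combinatorics to determine how far above its mean
such a function must rise. This note concerns one sharp result of that kind.

Given finite subsets $X,Y$ of an abelian group, write $r_{X,Y}(g)$ for the
number of pairs $(x,y)\in X\times Y$ with $x+y=g$. For a finite, nonempty set
$A$, put
  $$ r_A:=r_{A,-A},\qquad \mu(A):=\max_{d\ne0}r_A(d). $$
The mean of $r_A$ over its support is $|A|^2/|A-A|$. Lev and Shkredov
discovered that in the group $\C_p$ of prime order $p$, under mild
assumptions, $\mu(A)$ is at least about twice this mean.

\begin{theorem}[{\cite[Theorem~1]{LS}}]\label{t:modp}
Let $p$ be an odd prime, and let $0<\delta<1/3$. If a nonempty set
$A\subseteq\C_p$ and a real number $K<|A|^\delta$ satisfy
$|A-A|\le\min\{K|A|,2(p+1)/3\}$, then
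  $$ \mu(A)>2K^{-1}|A|\big(1-2\delta\ln(2/\delta)\big). $$
\end{theorem}

The word ``odd'' is absent from the statement in~\cite{LS}. The only set it
excludes is $A=\C_2$, for which the conclusion fails when $K=1$ and $\delta$
is small. Intervals show that the factor $2$ cannot be increased.

Our purpose is to give a simpler proof of Theorem~\ref{t:modp}. The same
bound for sets of integers \cite[Theorem~2]{LS} follows by reduction modulo a
large prime. For the integers, however, we also have a direct argument, one
paragraph long, which yields the following estimate.

\begin{theorem}\label{t:int}
Every finite, nonempty set $A$ of integers with $|A-A|\le K|A|$ satisfies
  $$ \mu(A)>2K^{-1}|A|\big(1-3\sqrt{K/|A|}\big). $$
\end{theorem}

Thus, in the integers the factor $2-o(1)$ appears as soon as
$|A-A|=o(|A|^2)$, whereas the bound of~\cite{LS} requires
$|A-A|=|A|^{1+o(1)}$. Some such condition is needed, since Sidon sets have
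$\mu(A)=1$ and $|A-A|<|A|^2$.

We keep the starting point of~\cite{LS}, which comes from the higher energies
method of Schoen and Shkredov~\cite{SS}. For a finite set $D$ with
$0\in D=-D$, let $T_k(D)$ count the tuples $(d_1,\dotsc,d_k)\in D^k$ all of
whose differences $d_i-d_j$ lie in $D$. The Cauchy--Schwarz inequality turns
an upper bound for $T_k(A-A)$ into a lower bound for $\mu(A)$. The difficulty
is to improve on the trivial estimate $T_k(D)\le|D|^k$ by a factor of nearly
$2^k$.

\begin{proposition}\label{p:count}
Let $p$ be a prime, and let $D\subseteq\C_p$ satisfy $0\in D=-D$ and
$|D|=2m+1$, where $m$ is an integer with $3m<p$. Then for all $k\ge1$,
  $$ T_k(D)\le(m+1)^{k+1}-m^{k+1}\le(k+1)(m+1)^k. $$
\end{proposition}

This estimate is also due to Lev and Shkredov
\cite[Proposition~1 and Lemma~3]{LS}; what is new is the proof. They first
show that a more general count, depending on two sets, is maximized by
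intervals. That step combines a rearrangement theorem of Lev (see~\cite{L}),
a convexity lemma for intersections of translated intervals, and Karamata's
inequality. They then evaluate the count for an interval by
inclusion--exclusion.

We use none of these ingredients, and make no comparison with intervals.
Instead, we build the tuples one coordinate at a time, allow each tuple $m+1$
extensions, and keep track of the total excess over this allowance. By
Pollard's classical inequality~\cite{P}, the total excess grows by a factor
of at most $m$ at each step, and the proposition follows at once.

Section~\ref{s:prelim} contains the Cauchy--Schwarz estimate and, for
completeness, a proof of Pollard's inequality. Proposition~\ref{p:count} is
proved in Section~\ref{s:count}, and Theorem~\ref{t:modp} in
Section~\ref{s:modp}. The proof of Theorem~\ref{t:int}, in
Section~\ref{s:int}, is independent of the rest.

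\section{Notation and preliminaries}\label{s:prelim}

We first recall the reduction used in~\cite{LS}. Let $|A|=n\ge1$ and $k\ge1$.
The map
  $$ (a_0,\dotsc,a_k)\mapsto(a_1-a_0,\dotsc,a_k-a_0) $$
takes at most $T_k(A-A)$ values on $A^{k+1}$. Two tuples have the same image
exactly when their difference has the form $(d,\dotsc,d)$, and for a given
$d$ there are $r_A(d)^{k+1}$ such ordered pairs of tuples. By the
Cauchy--Schwarz inequality,
  $$ \frac{n^{2k+2}}{T_k(A-A)}\le\sum_d r_A(d)^{k+1}
                                         \le n^{k+1}+\mu(A)^k n^2, $$
where we have used $r_A(0)=n$ and $\sum_d r_A(d)=n^2$. Hence
\begin{equation}\label{e:CS}
  \mu(A)^k\ge\frac{n^{2k}}{T_k(A-A)}-n^{k-1}.
\end{equation}

Write $x_+:=\max\{x,0\}$. Pollard's inequality is usually stated as a lower
bound for $\sum_g\min\{r_{X,Y}(g),t\}$. We need the complementary form, which
is familiar in the continuous setting (see \cite[Section~2]{CI}). The proof
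below is the standard induction, going back to~\cite{P}.

\begin{lemma}[Pollard]\label{l:P}
Let $p$ be a prime and $t$ a positive integer. If $X,Y\subseteq\C_p$ and
$|X|+|Y|\le p+t$, then
  $$ \sum_{g\in\C_p}(r_{X,Y}(g)-t)_+\le(|X|-t)_+\,(|Y|-t)_+. $$
\end{lemma}

\begin{proof}
We use induction on $|X|$. The sum vanishes unless $|X|,|Y|>t$, which we
therefore assume. Then $X$ has two distinct elements $x,x'$, and $0<|Y|<p$.
As $p$ is prime, $Y$ is not invariant under translation by $x'-x$. After
translating $Y$, we may thus suppose that $x\in Y$ and $x'\notin Y$. Put
  $$ I:=X\cap Y,\quad U:=X\cup Y,\quad X':=X\setminus I,\quad
                                  Y':=Y\setminus I,\quad i:=|I|. $$
Then $0<i<|X|$ and $r_{X,Y}=r_{I,U}+r_{X',Y'}$.

If $i\ge t$, we use $(r_{X,Y}-t)_+\le(r_{I,U}-t)_++r_{X',Y'}$. By the
induction hypothesis for $(I,U,t)$, the sum is at most
  $$ (i-t)(|X|+|Y|-i-t)+(|X|-i)(|Y|-i)=(|X|-t)(|Y|-t). $$
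If $i<t$, then $r_{I,U}\le i$ gives $(r_{X,Y}-t)_+\le(r_{X',Y'}-(t-i))_+$,
and the induction hypothesis for $(X',Y',t-i)$ yields the same bound.
\end{proof}

If $A\subseteq\C_p$ is nonempty and $A-A\ne\C_p$, then $A$ is disjoint from
one of its translates, so that $2|A|\le p$. The lemma with $X=A$, $Y=-A$, and
$t=1$ then gives the Cauchy--Davenport bound
\begin{equation}\label{e:CD}
  |A-A|\ge2|A|-1.
\end{equation}

\section{Proof of Proposition~\ref{p:count}}\label{s:count}

For $k\ge0$ and $\bd=(d_1,\dotsc,d_k)\in\C_p^k$, let
  $$ D_\bd:=D\cap(D+d_1)\cap\dotsb\cap(D+d_k),\qquad
       \sigma_k:=\sum_{\bd\in\C_p^k}\big(|D_\bd|-(m+1)\big)_+. $$
For the empty tuple we have $D_\bd=D$. Thus $\sigma_0=m$, and we set
$T_0(D):=1$.

Apply Lemma~\ref{l:P} with $X=D_\bd$, $Y=-D$, and $t=m+1$, as we may since
$|X|+|Y|\le4m+2\le p+t$. This gives
  $$ \sum_{g\in\C_p}\big(|D_\bd\cap(D+g)|-(m+1)\big)_+
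                                    \le m\big(|D_\bd|-(m+1)\big)_+. $$
Summing over $\bd$, we get $\sigma_{k+1}\le m\sigma_k$, and so
$\sigma_k\le m^{k+1}$.

A tuple $(\bd,g)$ is counted by $T_{k+1}(D)$ if and only if $\bd$ is counted
by $T_k(D)$ and $g\in D_\bd$. Consequently,
  $$ T_{k+1}(D)\le(m+1)T_k(D)+\sigma_k\le(m+1)T_k(D)+m^{k+1}. $$
By induction,
  $$ T_k(D)\le\sum_{j=0}^k m^j(m+1)^{k-j}=(m+1)^{k+1}-m^{k+1}, $$
and each of the $k+1$ summands is at most $(m+1)^k$. \qed

\section{Proof of Theorem~\ref{t:modp}}\label{s:modp}

It remains to substitute Proposition~\ref{p:count} into~\eqref{e:CS}, with
$k:=\lfloor1/\delta\rfloor$ as in~\cite{LS}. If $1/4<\delta<1/3$, then
$2\delta\ln(2/\delta)>\frac12\ln8>1$ and there is nothing to prove. We
therefore assume that $\delta\le1/4$, so that $k\ge4$.

Let $n:=|A|$, $D:=A-A$, and $\lambda:=2n/K$. Since $p$ is odd, $|D|=2m+1$
with an integer $m$, and the assumption $|D|\le2(p+1)/3$ gives $3m<p$ and
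$D\ne\C_p$. From $1\le K<n^\delta$ we have $n\ge2$. Hence \eqref{e:CD} yields
$K\ge3/2$ and
  $$ m+1\ge n>K^k\ge(3/2)^k>k+1. $$
In particular, $m+1\ge k+2$. As $2m+1\le Kn$, Proposition~\ref{p:count} and
Bernoulli's inequality give
  $$ \frac{n^{2k}}{T_k(D)}
       \ge\frac{\lambda^k}{k+1}\Big(1-\frac1{2m+2}\Big)^k
       \ge\frac{\lambda^k}{k+1}\cdot\frac{k+4}{2k+4}
       \ge\frac{\lambda^k}{2k}. $$
On the other hand, $K^k<n$ and $k\ge4$ imply
  $$ n^{k-1}<\frac{n^k}{K^k}=\frac{\lambda^k}{2^k}\le\frac{\lambda^k}{4k}. $$
Thus $\mu(A)^k>\lambda^k/(4k)$ by~\eqref{e:CS}, and
  $$ \mu(A)>\lambda e^{-\ln(4k)/k}>\lambda\Big(1-\frac{\ln(4k)}k\Big)
                          >\lambda\big(1-2\delta\ln(2/\delta)\big). $$
The last step holds because $\ln(4x)/x$ decreases for $x\ge1$, and
$k>1/(2\delta)>1$. \qed

\section{Proof of Theorem~\ref{t:int}}\label{s:int}

We use a second moment count of the kind that Erd\H os and Tur\'an~\cite{ET}
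applied to Sidon sets. The factor $2$ is gained by arranging that only
positive differences occur.

Let $n:=|A|$. We may assume that $K\le n/9$, since otherwise the asserted
bound is negative. Choose an integer $t$ with
$\frac12\sqrt{Kn}\le t\le\sqrt{Kn}$; then $0<t<n$. Let $B$ consist of the $t$
smallest elements of $A$, and put $C:=A\setminus B$. The elements of $C-B$
are positive and belong to the symmetric set $A-A$, so $|C-B|<Kn/2$. The
number of solutions of $c-b=c'-b'$ with $b,b'\in B$ and $c,c'\in C$ is at
most
  $$ \sum_{b,b'\in B}r_A(b-b')\le tn+t^2\mu(A). $$
Hence, by the Cauchy--Schwarz inequality,
  $$ t^2(n-t)^2<\frac{Kn}2\,\big(tn+t^2\mu(A)\big). $$
It follows that
  $$ \mu(A)>\frac{2(n-t)^2}{Kn}-\frac nt
       >\frac{2n}K\Big(1-\frac{2t}n-\frac K{2t}\Big)
       \ge\frac{2n}K\big(1-3\sqrt{K/n}\big), $$
as claimed. \qed

\begin{thebibliography}{9}

\bibitem{CI}
M.~Christ and M.~Iliopoulou,
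\emph{Inequalities of Riesz--Sobolev type for compact connected Abelian
groups}, arXiv:1808.08368.

\bibitem{ET}
P.~Erd\H os and P.~Tur\'an,
\emph{On a problem of Sidon in additive number theory, and on some related
problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{L}
V.~F.~Lev,
\emph{Linear equations over $\mathbb F_p$ and moments of exponential sums},
Duke Math. J. \textbf{107} (2001), 239--263.

\bibitem{LS}
V.~F.~Lev and I.~D.~Shkredov,
\emph{The popularity gap}, J. Algebraic Combin. \textbf{58} (2023),
1155--1172. Statements and numbering are cited from arXiv:2210.09614.

\bibitem{P}
J.~M.~Pollard,
\emph{A generalisation of the theorem of Cauchy and Davenport},
J. London Math. Soc. (2) \textbf{8} (1974), 460--462.

\bibitem{SS}
T.~Schoen and I.~D.~Shkredov,
\emph{Higher moments of convolutions}, J. Number Theory \textbf{133} (2013),
1693--1737.

\end{thebibliography}

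\end{document}
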